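\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\U}{{\bf U}}
\newcommand{\bS}{{\bf \Psi}}
\newcommand{\bO}{{\bf \Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\koniec}{\begin{flushright} $\Box$ \end{flushright}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{{\bf METRISABILITY OF PROJECTIVE SURFACES IS DECIDED AT ORDER SEVEN}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant, Dunajski and Eastwood characterised the locally metrisable real analytic
projective structures on a surface by conditions of order at most 8 in the
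connection. We show that the optimal order is 7. A smooth projective structure
is metrisable near a point, around which a certain $15$ by $6$ matrix has
constant rank, if and only if its 7-jet at that point comes from a metric. No
criterion of order 6 exists: every 6-jet of the first Painlev\'e equation comes
from a Riemannian metric, although the equation is nowhere metrisable. The
constant rank assumption can be removed in the real analytic case, but not in
the smooth case. Among the structures with vanishing Liouville invariant $\nu_5$
we find all those for which order 6 fails. They form three explicit families.
\end{abstract}
\maketitle

\section{Introduction}
A {\em projective structure} $[\Gamma]$ on an open set $U\subset\R^2$ is a class
of torsion free connections with common unparametrised geodesics. In coordinates
$(x,y)$ these geodesics are the integral curves of an ODE
\begin{equation}\label{ode}
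y''=\Lambda(x,y,y'),\qquad
\Lambda(x,y,\zeta)=A_0+A_1\zeta+A_2\zeta^2+A_3\zeta^3,
\end{equation}
and $[\Gamma]$ may be identified with the four functions $A_i(x,y)$. Jets and
differential orders will always refer to these functions. The structure is
{\em metrisable} near $p\in U$ if, on some neighbourhood of $p$, it contains the
Levi--Civita connection of a Riemannian or Lorentzian metric. This paper answers
the following question.
\begin{itemize}
\item How many derivatives of the $A_i$ are needed to decide whether $[\Gamma]$
is locally metrisable?
\end{itemize}

R.~Liouville \cite{Liouville} reduced metrisability to an overdetermined linear
system, whose consistency conditions were found by Bryant, Dunajski and Eastwood
\cite{BDE}. Their first obstruction has order 5, and in the generic case two
more of order 6 complete the list. For the degenerate cases they give a criterion
of order 8, based on a $21$ by $6$ matrix, for real analytic structures under
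constant rank assumptions \cite[Theorem 1.4]{BDE}. Degenerate equations have
since been examined in \cite{CD,Contatto}, which treat the Painlev\'e equations
and the degenerate solutions of Liouville's system, and in \cite{GS,DN}, which
treat oscillators and Li\'enard equations. The related problem of counting the
metrics that share their geodesics with a given one was solved in
\cite{Kruglikov}. As far as we know, the bound 8 has not previously been lowered,
nor shown to be sharp.

To state the results we need the row vector $\V:U\to\R^6$ and the derivatives
$D_x,D_y$ of \cite{BDE}, which are recalled in Section \ref{sec_linear}. For
$j\geq0$ let $\M_j$ be the matrix with the rows
\begin{equation}\label{matrix}
D_x^iD_y^l\V,\qquad i+l\leq j,
\end{equation}
and let $r_j$ and $K_j$ be its rank and kernel. The entries of $\M_j$ have order
$j+3$. Thus the obstruction of order 5 is $\det\M_2$, the criterion of order 8
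uses $\M_5$, and $\M_4$ is a $15$ by $6$ matrix of order 7. A vector
$\W\in\R^6$ is {\em non-degenerate} if $\Delta(\W)=W_1W_3-W_2^2\neq0$. A $k$-jet
at $p$ is {\em metric} if it is the $k$-jet of the projective structure of some
metric defined near $p$.

\begin{theorem}\label{main}
Let $[\Gamma]$ be a smooth projective structure such that the rank of $\M_4$ is
constant near $p$. The following conditions are equivalent.
\begin{enumerate}
\item $[\Gamma]$ is metrisable near $p$.
\item The kernel of $\M_4(p)$ contains a non-degenerate vector.
\item The $7$-jet of $[\Gamma]$ at $p$ is metric.
\end{enumerate}
Moreover, evaluation at $p$ identifies the germs of solutions of Liouville's
system with the kernel of $\M_4(p)$. The metric corresponding to $\W$ is definite
if $\Delta(\W)>0$, and Lorentzian if $\Delta(\W)<0$.
\end{theorem}
The assumption on the rank holds at every point of a dense open set. This gives
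a statement with no genericity assumptions.
\begin{corollary}\label{cor}
A smooth projective structure is locally metrisable on a dense open subset of $U$
if and only if its $7$-jet is metric at a dense set of points.
\end{corollary}
The order cannot be lowered any further, whatever invariants are used.
\begin{theorem}\label{sharp}
At every point of $\R^2$ the $6$-jet of the projective structure
\[
y''=6y^2+x
\]
comes from a Riemannian metric, and also from a Lorentzian one. This structure
is real analytic, all its matrices $\M_j$ have constant rank, and it is not
metrisable on any open set.
\end{theorem}
That this equation is not metrisable was shown in \cite{BDE}. What is new is that
it satisfies every necessary condition of order at most 6. The same equation is
known to be extremal for a different problem, the classification of second order
ODEs under point transformations \cite{MV}.

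For real analytic structures the matrix $\M_4$ also decides metrisability at the
points where its rank drops.
\begin{theorem}\label{analytic}
Let $[\Gamma]$ be real analytic on a connected $U$, and let $U_0$ be the set where
$\M_4$ has its maximal rank. For every $p\in U$ the subspaces $K_4(q)$ have a
limit as $q\to p$ in $U_0$, and $[\Gamma]$ is metrisable near $p$ if and only if
this limit contains a non-degenerate vector.
\end{theorem}
There is no smooth counterpart of this. We shall exhibit a smooth structure, all
of whose jets at all points are metric, which is not metrisable near any point
of a line.

Finally we ask which structures need the seventh derivatives. The answer involves
Liouville's relative invariant $\nu_5$, defined in (\ref{nu5}).
\begin{theorem}\label{exceptions}
Let $[\Gamma]$ be a smooth projective structure whose $6$-jet is metric at every
point, and which is not metrisable on any open set. If $\nu_5\equiv0$ then, near
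each point of a dense open set, a point transformation brings $[\Gamma]$ to one of
the forms
\begin{align}
y''&=6y^2+f(x), && f'\neq0,\tag{I}\label{I}\\
y''&=\pm y^{-3}+f(x), && f\neq0,\quad (|f|^{-2/3})'''\neq0,\tag{II}\label{II}\\
y''&=3yy'-y^3+3y^2+f(x)y+h(x), && f'-2f+2h+8\neq0.\tag{III}\label{III}
\end{align}
Conversely, each of these equations has metric $6$-jets everywhere and is nowhere
metrisable. If $\nu_5$ vanishes nowhere then $(r_0,\dots,r_4)=(1,3,4,5,6)$ on a
dense open set.
\end{theorem}
We have not been able to decide whether the last alternative occurs. This has no
bearing on the other theorems.

In Section \ref{sec_linear} we collect what is needed from \cite{Liouville,BDE}.
In Section \ref{sec_prolongation} we determine the metric $k$-jets for every
$k\geq3$. The central step is taken in Section \ref{sec_normal}: the only
structures for which $\M_5$ could say more than $\M_4$ are put into normal form,
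and all of them turn out to carry a non-zero solution of Liouville's system. The
obstruction of order 8 in \cite{BDE} therefore vanishes identically. Theorems
\ref{main} and \ref{analytic} are deduced in Section \ref{sec_sufficient}, and
Theorems \ref{sharp} and \ref{exceptions} in Section \ref{sec_examples}. One
calculation is deferred to the Appendix.

\section{Linear System}\label{sec_linear}
For $\sigma=\psi_1+2\psi_2\zeta+\psi_3\zeta^2$, where $\psi_i=\psi_i(x,y)$, set
\begin{equation}\label{operator}
\LL\sigma=\sigma_x+\zeta\sigma_y+\Lambda\sigma_\zeta-\tfrac23\Lambda_\zeta\sigma .
\end{equation}
This is a cubic polynomial in $\zeta$. The four equations $\LL\sigma=0$ are
{\em Liouville's system}.
\begin{lemma}[Liouville \cite{Liouville}, see {\cite[Lemma 2.1]{BDE}}]
\label{liouville}
Every metric can be written uniquely as
\[
g=\Delta^{-2}(\psi_1dx^2+2\psi_2\,dxdy+\psi_3dy^2),\qquad
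\Delta=\psi_1\psi_3-\psi_2^2\neq0.
\]
Its geodesics are the integral curves of {\em(\ref{ode})} if and only if
$\LL\sigma=0$.
\end{lemma}
We shall use the following facts from \cite[Section 3 and Appendix]{BDE}. In terms
of $\bS=(\psi_1,\psi_2,\psi_3,\mu,\nu,\rho)^T$, Liouville's system is equivalent to
\[
D_a\bS:=\p_a\bS+\bO_a\bS=0,\qquad a=x,y,
\]
for a connection $D$ on a rank six bundle $\E\to U$. The matrices $\bO_a$ depend on
the 2-jet of $[\Gamma]$. Ten of these twelve equations are
\begin{equation}\label{closed}
\begin{aligned}
\p_x\psi_1&=\tfrac23A_1\psi_1-2A_0\psi_2,&
\p_y\psi_1&=\tfrac43A_2\psi_1-\tfrac23A_1\psi_2-2A_0\psi_3-\mu,\\
\p_x\psi_2&=\tfrac12\mu,& \p_y\psi_2&=\tfrac12\nu,\\
\p_x\psi_3&=2A_3\psi_1+\tfrac23A_2\psi_2-\tfrac43A_1\psi_3-\nu,&
\p_y\psi_3&=2A_3\psi_2-\tfrac23A_2\psi_3,\\
\p_x\mu&=\tfrac13A_1\mu+3A_0\nu+\dots,& \p_y\mu&=\rho,\\
\p_x\nu&=\rho,& \p_y\nu&=-3A_3\mu-\tfrac13A_2\nu+\dots,
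\end{aligned}
\end{equation}
where the dots are linear in $\psi_1,\psi_2,\psi_3$. The two equations for $\rho$
will not be needed. The curvature of $D$ is
\begin{equation}\label{curvature}
[D_x,D_y]\bS=(\V\cdot\bS)\,(0,0,0,0,0,1)^T,
\end{equation}
where the components of $\V$ are
\begin{equation}\label{V}
\begin{gathered}
V_1=2\p_yL_2+4A_2L_2+8A_3L_1,\qquad
V_2=-2\p_yL_1-2\p_xL_2-\tfrac43A_1L_2+\tfrac43A_2L_1,\\
V_3=2\p_xL_1-8A_0L_2-4A_1L_1,\qquad V_4=-5L_2,\qquad V_5=-5L_1,\qquad V_6=0,
\end{gathered}
\end{equation}
and
\begin{align*}
L_1={}&\tfrac23\p_x\p_yA_1-\tfrac13\p_x^2A_2-\p_y^2A_0+\p_y(A_0A_2)
-A_3\p_xA_0-2A_0\p_xA_3\\
&-\tfrac23A_1\p_yA_1+\tfrac13A_1\p_xA_2,\\
L_2={}&\tfrac23\p_x\p_yA_2-\tfrac13\p_y^2A_1-\p_x^2A_3-\p_x(A_1A_3)
+A_0\p_yA_3+2A_3\p_yA_0\\
&+\tfrac23A_2\p_xA_2-\tfrac13A_2\p_yA_1.
\end{align*}
The bundle $\E$ and its connection do not depend on the coordinates, and the
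$\psi_i$ transform as the components of a quadratic form multiplied by a power
of the Jacobian; see \cite[Section 7]{BDE} and \cite{EM}. The tensor
$Y=(L_1dx+L_2dy)\otimes(dx\wedge dy)$ is invariant, and
\begin{equation}\label{nu5}
\begin{aligned}
\nu_5={}&L_2(L_1\p_xL_2-L_2\p_xL_1)+L_1(L_2\p_yL_1-L_1\p_yL_2)\\
&+A_3L_1^3-A_2L_1^2L_2+A_1L_1L_2^2-A_0L_2^3
\end{aligned}
\end{equation}
is a relative invariant \cite{Liouville}.

\section{Prolongation and Metric Jets}\label{sec_prolongation}
Row vectors $\U$ are sections of $\E^*$, and are differentiated by
$D_a\U=\p_a\U-\U\bO_a$. Thus
\[
\p_a(\U\cdot\bS)=(D_a\U)\cdot\bS+\U\cdot D_a\bS .
\]
We shall also write $\psi_1,\dots,\rho$ for the six constant rows which pick out
these components of $\bS$. With $\p_a$ replaced by $D_a$, the equations
(\ref{closed}) are then identities between rows. By (\ref{curvature}),
\begin{equation}\label{commutator}
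[D_x,D_y]\U=-U_6\V .
\end{equation}
In particular $D_x$ and $D_y$ commute on rows with no $\rho$-component.

Let $S_j$ be the span, over the smooth functions, of the rows (\ref{matrix}).
Exchanging two adjacent derivatives in a $j$-fold derivative of $\V$ alters it by
a derivative of order at most $j-2$ of a multiple of $\V$. By induction $S_j$
contains all derivatives of $\V$ of order at most $j$, and
\begin{equation}\label{recursion}
S_{j+1}=S_j+D_xS_j+D_yS_j .
\end{equation}
It follows that $r_j$ and $K_j$ are independent of the coordinates. Every parallel
section of $\E$ takes its values in every $K_j$.

The next lemma is the Frobenius argument of \cite[Theorem 4.1]{BDE}. It does not
require analyticity.
\begin{lemma}\label{frobenius}
If $r_j=r_{j+1}$ is constant on an open set, then on this set $S_i=S_j$ for all
$i\geq j$, the subbundle $K_j$ is preserved by $D$, and each of its vectors is the
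value of a unique germ of a parallel section.
\end{lemma}
{\bf Proof.} By (\ref{recursion}) $S_j$ is preserved by $D$, and so is its
annihilator $K_j$. As $\V\in S_j$, the curvature (\ref{curvature}) vanishes on
$K_j$, which is therefore a flat bundle.\koniec

To rule out all possible criteria of a given order we need to know that the
matrices $\M_j$ contain all the information about jets of metrics.
\begin{proposition}\label{jets}
Let $k\geq3$. The $k$-jet of $[\Gamma]$ at $p$ comes from a Riemannian
(respectively Lorentzian) metric if and only if $K_{k-3}(p)$ contains a vector
$\W$ with $\Delta(\W)>0$ (respectively $\Delta(\W)<0$).
\end{proposition}
{\bf Proof.} The matrix $\M_{k-3}(p)$ depends only on the $k$-jet, so the condition
is necessary by Lemma \ref{liouville}.

For the converse take $p$ to be the origin, and write $O(m)$ for a smooth function
whose derivatives of order less than $m$ vanish there. Define $\bS$ on a small
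rectangle by
\[
\bS(0)=\W,\qquad D_x\bS=0\ \mbox{ on }y=0,\qquad D_y\bS=0\ \mbox{ everywhere}.
\]
Then $\p_x^i\p_y^l(\V\cdot\bS)=(D_x^iD_y^l\V)\cdot\bS$ on $y=0$, and hence
$\V\cdot\bS=O(k-2)$. The section $Z=D_x\bS$ vanishes on $y=0$, and
(\ref{curvature}) gives
\[
\p_yZ+\bO_yZ=-(\V\cdot\bS)\,(0,0,0,0,0,1)^T .
\]
Therefore $Z=O(k-1)$. The first five of these equations are homogeneous, so
integrating them in $y$ gives $Z_1,\dots,Z_5=O(k)$. By (\ref{closed}) the first
three do not involve $Z_6$, so another integration gives $Z_1,Z_2,Z_3=O(k+1)$. If
$\sigma$ is formed from the first three components of $\bS$, then
\[
\LL\sigma=Z_1+2Z_2\zeta+Z_3\zeta^2=O(k+1).
\]

Let $g$ be the metric associated with $\sigma$ in Lemma \ref{liouville}, let
$y''=\widetilde\Lambda$ be the equation of its geodesics, and put
$\delta=\Lambda-\widetilde\Lambda$. As $\sigma$ solves Liouville's system for
$\widetilde\Lambda$,
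\[
\delta\sigma_\zeta-\tfrac23\delta_\zeta\sigma=\LL\sigma=O(k+1).
\]
The left hand side defines an endomorphism $\delta\mapsto
\delta\sigma_\zeta-\frac23\delta_\zeta\sigma$ of the space of cubic polynomials.
An element of its kernel satisfies $\delta^2=c\sigma^3$ with $c$ independent of
$\zeta$. Since $\Delta\neq0$, the polynomial $\sigma$ has a simple complex root,
and so $\delta=0$. The endomorphism is thus invertible, and $\delta=O(k+1)$.
Finally, if $g$ is negative definite we replace it by $-g$.\koniec

\section{Normal Forms}\label{sec_normal}
Throughout this Section $Y$ is assumed to vanish nowhere, so that $r_0=1$. We say
that something holds {\em generically} if it holds near each point of a dense open
set. The reduction to (\ref{normal}) below is of a classical kind, going back to
Liouville; see \cite{Kartak} for the point classification of such equations. What
matters here is its relation to the ranks $r_j$.

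\begin{lemma}\label{first_normal}
We have $r_1\geq2$, and $r_1=3$ wherever $\nu_5\neq0$. If $\nu_5\equiv0$ then
generically there are coordinates in which {\em(\ref{ode})} is
\begin{equation}\label{normal}
y''=A(x,y)+3\ve yy',\qquad \ve\in\{0,1\}.
\end{equation}
In these coordinates $r_1=2$ exactly where $D_y\V$ is a multiple of $\V$.
\end{lemma}
{\bf Proof.} Choose $x$ to be constant along the kernel of $L_1dx+L_2dy$. Then
$L_2=0$, $L_1\neq0$ and $\nu_5=A_3L_1^3$, while
\[
\V=8A_3L_1\psi_1+V_2\psi_2+V_3\psi_3-5L_1\nu .
\]
Using (\ref{closed}), the $(\mu,\nu,\rho)$-components of $\V$, $D_x\V$ and $D_y\V$
are
\[
(0,\,-5L_1,\,0),\qquad (*,\,*,\,-5L_1),\qquad (7A_3L_1,\,*,\,0).
\]
This proves the statements about $r_1$.

Now let $A_3\equiv0$. Transformations which preserve the foliation
$x=\mbox{const}$ preserve the conditions $L_2=A_3=0$. Replacing $y$ by a solution
$\tilde y$ of $\tilde y_{yy}+A_2\tilde y_y=0$ with $\tilde y_y\neq0$ makes $A_2=0$.
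Then $L_2=-\frac13\p_y^2A_1$, so $A_1=3a(x)y+b(x)$. If $a\equiv0$, replace $x$ by a
solution $\tilde x(x)$ of $\tilde x''=b\tilde x'$. If $a\neq0$, replace $y$ by
\begin{equation}\label{scaling}
\tilde y=ay+\tfrac13(b+2a'/a).
\end{equation}
The result is (\ref{normal}) with $\ve=0$ and $\ve=1$ respectively.\koniec

For equations of the form (\ref{normal}) there is a frame of $\E^*$ in which
$y$-derivatives are easy to compute. Define
\begin{equation}\label{frame}
\begin{gathered}
B=-L_1=A_{yy}+6\ve y,\qquad \alpha=\psi_3,\qquad \alpha_i=D_x^i\alpha,\\
\beta=\psi_2+\tfrac12y\alpha_1+\ve y^2\alpha,\qquad \beta_i=D_x^i\beta .
\end{gathered}
\end{equation}
These rows correspond to the functions of $x$ which appear when Liouville's system
is integrated directly in $y$, as in \cite[Section 5.4]{BDE} and \cite{CD,DN}.
\begin{lemma}\label{identities}
For any equation {\em(\ref{normal})}, whether or not $B$ vanishes, the rows
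$\alpha,\alpha_1,\alpha_2,\beta,\beta_1,\psi_1$ form a frame, and $D_y$ annihilates
the first five of them. Moreover
\begin{align}
\V={}&2B_y\beta-(5B+yB_y)\alpha_1-(2B_x+8\ve yB+2\ve y^2B_y)\alpha,\label{Vframe}\\
D_y\psi_1={}&-2\beta_1+y\alpha_2-2\ve y\beta+3\ve y^2\alpha_1
+(2\ve y^3-2A)\alpha,\label{G}\\
\alpha_3={}&-6\ve\beta_1-2B\beta+(18\ve y^2+4A_y+yA_{yy})\alpha_1\label{alpha3}\\
&+\big(2A_{xy}+\ve(20y^3-4A+4yA_y+2y^2A_{yy})\big)\alpha,\nonumber
\end{align}
and
\begin{align}
2\beta_2&=y\alpha_3+2A_y\beta-(3A+yA_y)\alpha_1-2A_x\alpha
&&\mbox{if }\ve=0,\label{beta0}\\
\beta_2&\equiv-\psi_1+y\beta_1+(2y^2+A_y)\beta
\pmod{\alpha,\alpha_1,\alpha_2,\alpha_3}&&\mbox{if }\ve=1.\label{beta1}
\end{align}
\end{lemma}
The proof is given in the Appendix. Note that when $\ve=0$ Liouville's system has
the solution $\sigma=1$. It is degenerate, but it shows that
\begin{equation}\label{five}
\ve=0\quad\Longrightarrow\quad r_j\leq5\ \mbox{ for all }j.
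\end{equation}

\begin{proposition}\label{rank_two}
If $r_1=2$ on an open set, then generically on this set $[\Gamma]$ is point
equivalent to
\[
y''=6y^2+f(x)\qquad\mbox{or}\qquad y''=\pm y^{-3}+f(x)
\]
for some function $f$. In particular $r_j\leq5$ there for all $j$.
\end{proposition}
{\bf Proof.} By Lemma \ref{first_normal} we may assume (\ref{normal}), with
$B\neq0$ and $D_y\V$ a multiple of $\V$. Since $D_y$ annihilates
$\alpha,\alpha_1,\beta$, the ratios of the three coefficients
\[
c_1=2B_y,\qquad c_2=5B+yB_y,\qquad c_3=2B_x+8\ve yB+2\ve y^2B_y
\]
in (\ref{Vframe}) are independent of $y$. Generically one of two cases occurs.
\begin{itemize}
\item $B=b(x)$. Then $\p_y(c_3/c_2)=8\ve/5$, so $\ve=0$.
\item $B_y\neq0$. Then $2c_2/c_1=y+5B/B_y$ is a function $c(x)$, and so
$B=b(x)(y-c)^{-5}$. This gives
\[
\frac{c_3}{c_1}=-c'-\frac{b'}{5b}(y-c)+\ve\Big(y^2-\frac45y(y-c)\Big).
\]
The coefficient of $y^2$ is $\ve/5$, so $\ve=0$. The coefficient of $y$ then shows
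that $b$ is constant.
\end{itemize}
Thus the equation is $y''=A$, where $A$ equals $\frac12b(x)y^2+e_1(x)y+e_0(x)$ in
the first case and $\frac1{12}b(y-c)^{-3}+e_1(x)y+e_0(x)$ in the second. The
substitution $y=u(x)\tilde y+w(x)$, $d\tilde x=u^{-2}dx$ turns it into
\[
\frac{d^2\tilde y}{d\tilde x^2}=u^3(A-u''\tilde y-w'').
\]
In the first case take $u^5b=12$, and choose $w$ to remove the term linear in
$\tilde y$. In the second take $w=c$ and a non-vanishing solution of $u''=e_1u$,
and then rescale $\tilde y$ by a constant.

By (\ref{five}) the bound $r_j\leq5$ holds on a dense subset, and hence everywhere
by semicontinuity.\koniec

The next result is needed only for Theorem \ref{exceptions}.
\begin{proposition}\label{rank_three}
If $\nu_5\equiv0$ and $(r_0,\dots,r_4)=(1,3,4,5,6)$ on an open set, then
generically on this set $[\Gamma]$ is point equivalent to
\[
y''=3yy'-y^3+3y^2+f(x)y+h(x)
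\]
for some functions $f$ and $h$.
\end{proposition}
{\bf Proof.} We may assume (\ref{normal}), and $\ve=1$ by (\ref{five}). Set
\[
N=\langle\alpha,\alpha_1,\beta\rangle,\qquad
N'=\langle\alpha,\alpha_1,\alpha_2,\beta,\beta_1\rangle .
\]
The rows $\V$ and $D_y\V$ lie in $N$, and are independent because $r_1=3$. The
operator $D_x$ induces a bundle map $N\to N'/N$ with kernel
$\langle\alpha\rangle$.

Suppose that $B_y\neq0$ on an open set. There $D_x\V$ lies in $N'$ but not in $N$.
By (\ref{alpha3}) and (\ref{beta1}), $D_x^2\V\equiv-2B_y\psi_1$ modulo $N'$, so
$D_x^2\V$ does not lie in $N'$. If $\alpha\notin\langle\V,D_y\V\rangle$ at some
point, then $D_x\V$ and $D_xD_y\V$ are independent modulo $N$, and
$r_2\geq2+2+1$ at this point. Otherwise $\alpha\in S_1$ throughout, so
$\alpha_1\in S_2$. Then (\ref{Vframe}) gives $N\subset S_2$, and $r_2\geq3+1+1$.
Both conclusions contradict $r_2=4$.

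Hence $B=B(x)$, which does not vanish. Introduce $\tilde x$ by
$d\tilde x=\frac16B\,dx$, and restore the form (\ref{normal}) by (\ref{scaling}),
where now $a=6/B$. We have
$d\tilde x\otimes(d\tilde x\wedge d\tilde y)=\frac16B\,dx\otimes(dx\wedge dy)$, so
the invariance of $Y$ gives $B=6$ in the new coordinates. This means that
$A_{yy}=6-6y$.\koniec

\section{Sufficiency Conditions}\label{sec_sufficient}
We can now show that the last of the differentiations performed in \cite{BDE} never
yields a new condition.
\begin{proposition}\label{stable}
For every smooth projective structure $r_4=r_5$ on a dense open set.
\end{proposition}
{\bf Proof.} Every point of a dense open set has a neighbourhood on which
$r_0,\dots,r_5$ are constant, and on which $Y$ vanishes either identically or
nowhere. In the first case $\V=0$ and all the ranks are zero. In the second case
suppose that $r_4<r_5$. Lemmas \ref{frobenius} and \ref{first_normal} give
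\[
2\leq r_1<r_2<r_3<r_4<r_5\leq6 .
\]
Thus $r_1=2$ and $r_5=6$, which contradicts Proposition \ref{rank_two}.\koniec

The determinant of order 8 in \cite[Section 4]{BDE} is a $6$ by $6$ minor of
$\M_5$, introduced for the case $r_1=2$. Proposition \ref{rank_two} shows that in
this case it is always zero.

\vspace{2ex}
{\bf Proof of Theorem \ref{main}.}
The kernel $K_4$ is a smooth subbundle of $\E$ near $p$. If $\bS$ is a smooth
section of it, then $\M_4D_a\bS=0$ on a dense set by Proposition \ref{stable} and
Lemma \ref{frobenius}, and therefore everywhere near $p$. So $K_4$ is preserved by
$D$, and it is flat by (\ref{curvature}). Hence each vector in $K_4(p)$ is the
value of a unique germ of a parallel section. Conversely all parallel sections lie
in $K_4$. Lemma \ref{liouville} now gives the equivalence of (1) and (2), together
with the statement about the signature. The equivalence of (2) and (3) is
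Proposition \ref{jets} with $k=7$.\koniec

{\bf Proof of Corollary \ref{cor}.}
The condition is clearly necessary. If it holds, then the points with metric
7-jets are dense in the dense open set where $r_4$ is locally constant. By
Theorem \ref{main} the structure is metrisable near each of these points.\koniec

{\bf Proof of Theorem \ref{analytic}.}
The set $U_0$ is open and dense. Let $R\subset U$ be any open coordinate rectangle
containing $p$, and pick $q\in R\cap U_0$. Extend a vector in $K_4(q)$ to $R$ by
parallel transport, first along the horizontal line through $q$ and then along the
vertical lines. The resulting section is real analytic. It is parallel near $q$ by
Theorem \ref{main}, and therefore on all of $R$.

The parallel sections over $R$ thus span a subbundle $K$ of rank $\dim K_4(q)$. It
is contained in $K_4$, and so coincides with $K_4$ over $R\cap U_0$. Consequently
the limit exists and equals $K(p)$. Since $R$ may be taken arbitrarily small,
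$K(p)$ consists precisely of the values at $p$ of the germs of parallel sections.
Now apply Lemma \ref{liouville}.\koniec

\section{Examples}\label{sec_examples}
We first compute the spaces $S_j$ for the three families of Theorem
\ref{exceptions}, and then show that the treatment of the rank in Theorems
\ref{main} and \ref{analytic} cannot be simplified.

\subsection{The need for seventh derivatives}\label{ex1}
Consider $y''=6y^2+f(x)$. Here $\ve=0$ and $B=12$, and Lemma \ref{identities} gives
\[
\V=-60\alpha_1,\qquad \alpha_3=-24\beta+60y\alpha_1,\qquad
\beta_2\equiv-f'\alpha\pmod{\alpha_1,\beta}.
\]
As $D_y\V=0$, the space $S_j$ is spanned by $\alpha_1,\dots,\alpha_{j+1}$. Hence
\begin{gather*}
S_0=\langle\alpha_1\rangle,\qquad S_1=\langle\alpha_1,\alpha_2\rangle,\qquad
S_2=\langle\alpha_1,\alpha_2,\beta\rangle,\\
S_3=\langle\alpha_1,\alpha_2,\beta,\beta_1\rangle,\qquad
S_4=S_3+\langle f'\alpha\rangle .
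\end{gather*}
On $K_3$ we have $\psi_2=0$, while $\psi_1$ and $\psi_3$ are arbitrary. So $\Delta$
takes both signs on $K_3$, at every point and for every $f$. Where $f'\neq0$ we have
$\psi_2=\psi_3=0$ on $K_4$, which therefore contains no non-degenerate vector.

\vspace{2ex}
{\bf Proof of Theorem \ref{sharp}.}
Take $f=x$. The statement about 6-jets follows from Proposition \ref{jets}. There
is no metric because all vectors in $K_4$ are degenerate. The ranks are
$1,2,3,4,5$ for $j\leq4$, and they remain equal to 5 by (\ref{five}).\koniec

At the origin this can be checked without any of the theory. The polynomials
\begin{gather*}
\psi_1=1-4y^3+\tfrac14x^4+2x^3y^2+\tfrac16x^6y-\tfrac45x^5y^3,\\
\psi_2=-\tfrac12x^2-\tfrac12x^4y-\tfrac{17}{420}x^7,\qquad \psi_3=1+\tfrac15x^5
\end{gather*}
satisfy $\LL\sigma=-10x^4y^3-\frac{17}{210}x^7(6y^2+x)$. The geodesic equation of
the corresponding Riemannian metric thus agrees with $y''=6y^2+x$ up to terms of
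degree 7.

\subsection{The forced Ermakov equation}\label{ex2}
Consider $y''=\pm y^{-3}+f(x)$. Here $\ve=0$ and $B=\pm12y^{-5}$, and
\[
\V=\mp120y^{-6}\beta,\qquad \alpha_3=-2B\beta,\qquad
\beta_2\equiv-f'\alpha-\tfrac32f\alpha_1\pmod\beta .
\]
The space $S_j$ is spanned by $\beta,\beta_1,\dots,\beta_j$. If $f\equiv0$ then
$S_2=S_1$. If $f\neq0$, put $F=|f|^{-2/3}$ and $\omega=D_x(\alpha/F)$, which is a
non-zero multiple of $f'\alpha+\frac32f\alpha_1$. Differentiating
$\alpha=F\cdot(\alpha/F)$ three times gives
\[
\alpha_3=F'''\alpha/F+3F''\omega+3F'D_x\omega+FD_x^2\omega .
\]
Therefore
\[
S_2=\langle\beta,\beta_1,\omega\rangle,\qquad
S_3=\langle\beta,\beta_1,\omega,D_x\omega\rangle,\qquad
S_4=S_3+\langle F'''\alpha\rangle .
\]
On $K_3$ the components $\psi_1$ and $\psi_3$ are arbitrary and $\psi_2$ is a fixed
multiple of $\psi_3$, so again $\Delta$ takes both signs. Where $F'''\neq0$ we have
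$\psi_2=\psi_3=0$ on $K_4$.

\subsection{A Lorentzian family}\label{ex3}
Consider (\ref{normal}) with $\ve=1$ and $A=-y^3+3y^2+f(x)y+h(x)$. Here $B=6$ and
$\V=-30\alpha_1-48y\alpha$, so $S_1=\langle\alpha,\alpha_1,\alpha_2\rangle$. Set
\[
\omega=\beta_1+2\beta,\qquad q=(y-2)^2-f,\qquad \eta=\psi_1+q\beta .
\]
By (\ref{alpha3}), $\alpha_3\equiv-6\omega$ modulo $S_1$, so
$S_2=S_1+\langle\omega\rangle$. We have $D_y\omega=0$ and, by (\ref{beta1}),
\[
D_x\omega\equiv-\psi_1+(y+2)\beta_1+(-y^2+6y+f)\beta\equiv-\eta\pmod{S_2}.
\]
Thus $S_3=S_2+\langle\eta\rangle$. Equation (\ref{G}) gives
$D_y\eta\equiv-2\omega$ modulo $S_1$. Using $D_x\psi_1=2y\psi_1-2A\psi_2$ we find
\[
D_x\eta\equiv-\big(2(y+1)q+2A+f'\big)\beta=-(f'-2f+2h+8)\beta\pmod{S_3}.
\]
Hence $S_4=S_3+\langle(f'-2f+2h+8)\beta\rangle$. The kernel $K_3$ is a line on
which $\psi_3=0$ and $\psi_2=\beta$, so that $\Delta=-\beta^2$. Every 6-jet
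therefore comes from a Lorentzian metric, and none from a Riemannian one. Where
$f'-2f+2h+8\neq0$ we have $K_4=0$. If this expression vanishes identically then
$\sigma=e^{-2x}(2\zeta-q)$ is a non-degenerate solution of Liouville's system.

\vspace{2ex}
{\bf Proof of Theorem \ref{exceptions}.}
The converse statement follows from Proposition \ref{jets} and the three
computations above. For the direct statement, work on an open set where
$r_0,\dots,r_4$ are constant. By Proposition \ref{jets} and Theorem \ref{main}, $K_3$
contains a non-degenerate vector and $K_4$ does not. So $r_3<r_4$, and Lemma
\ref{frobenius} gives $r_0<r_1<\dots<r_4$. In particular $Y\neq0$ on a dense open
subset, and there either $r_1=2$ or the ranks are $(1,3,4,5,6)$.

If $\nu_5\neq0$, the first possibility is excluded by Lemma \ref{first_normal}. If
$\nu_5\equiv0$, Propositions \ref{rank_two} and \ref{rank_three} give the three
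normal forms. Were one of the inequalities in (\ref{I})--(\ref{III}) to fail on an
open set, the computations above would give $S_3=S_4$ there. So these inequalities
hold generically.\koniec

\subsection{The need for constant rank}\label{ex4}
This example is an explicit local version of the gluing in
\cite[Section 5.3]{BDE}. Let $a(y)=e^{-1/|y|}$, $a(0)=0$, and consider the smooth
projective structure
\begin{equation}\label{glued}
y''=\begin{cases}a(y),& y\geq0,\\ a(y)(1+y')^3,& y\leq0.\end{cases}
\end{equation}
In the lower half plane the coordinate $X=x+y$ turns it into $d^2y/dX^2=a(y)$.

There is no interval on which $B=a''$ is constant or of the form $b(y-c)^{-5}$. As
in the proof of Proposition \ref{rank_two}, it follows that for $y''=a(y)$ the rows
$\V$ and $D_y\V$ span $\langle\alpha_1,\beta\rangle$ on a dense set. So on a half
disc every solution has $\psi_3$ constant and $\psi_2=0$. Setting
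$P(y)=2\int_0^ya$, the solutions for (\ref{glued}) are the quadratic forms
\[
c_1dx^2+c_2(dy^2-P\,dx^2)\quad(y>0),\qquad
c_3dX^2+c_4(dy^2-P\,dX^2)\quad(y<0),
\]
with constant $c_i$, where we have used $dX\wedge dy=dx\wedge dy$. In particular
(\ref{glued}) is metrisable near every point off the line $y=0$. On this line its
infinite jet is that of $y''=0$. Thus all its jets are metric.

However, a solution defined on a disc centred on the line must satisfy
\[
c_1dx^2+c_2dy^2=c_3(dx+dy)^2+c_4dy^2 .
\]
This forces $c_3=c_1=0$, and the solution is degenerate along $y=0$. So in the
smooth category no condition imposed on the jets at each point, even on the
infinite jets, characterises metrisability near every point.

\subsection{The need for the limit}
For the real analytic equation $y''=x^ky^2$ with $k\geq6$ the 7-jet at the origin
is trivial, and $K_4(0)=\R^6$. By (\ref{Vframe}), any solution near the origin has
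$\psi_3=\psi_3(x)$ with $5x\psi_3'+2k\psi_3=0$, and so $\psi_3=0$. Then
(\ref{alpha3}) gives $\psi_2=0$, and there is no metric. Hence the limit in Theorem
\ref{analytic} cannot be replaced by $K_4(p)$, nor, since $k$ is arbitrary, by any
$K_j(p)$ with $j$ fixed in advance.

\section{Outlook}
The optimal order is 7, but the list of structures which attain it is complete only
when $\nu_5\equiv0$. Any other example must have the ranks $(1,3,4,5,6)$, and this
is a strong restriction. Indeed $r_2=r_1+1$ gives $D_aD_b\V\equiv q_{ab}\U$ modulo
$S_1$, for a row $\U$ and a non-zero symmetric $q_{ab}$ of order 5, defined up to
scale. If $\W$ lies in $K_2$ but not in $K_3$, then $\xi_c=(D_c\U)\cdot\W$ is
non-zero, and $q_{ab}\xi_c=(D_cD_aD_b\V)\cdot\W$ is totally symmetric. So $q_{ab}$ is
proportional to $\xi_a\xi_b$. Thus, when $\nu_5\neq0$, order 6 generically suffices
unless $\M_2$ has rank 4 and $\det(q_{ab})=0$. If this last case contains no
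example, then (\ref{I})--(\ref{III}) are the only exceptions to order 6.

In dimension three the first obstructions are known \cite{DE}, and the generic case
has been solved \cite{Eastwood}. We do not know the optimal order in any dimension
greater than two.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
{\bf Proof of Lemma \ref{identities}.}
For the equation (\ref{normal}) the identities (\ref{closed}) give
\begin{equation}\label{rows}
\begin{aligned}
D_x\psi_1&=2\ve y\psi_1-2A\psi_2,& D_y\psi_3&=0,\\
D_y\psi_1+2D_x\psi_2&=-2\ve y\psi_2-2A\psi_3,&
D_x\psi_3+2D_y\psi_2&=-4\ve y\psi_3 .
\end{aligned}
\end{equation}
The rows $\psi_i$ and $D_a\psi_i$ have no $\rho$-component. By (\ref{commutator}) the
derivatives $D_x$ and $D_y$ commute on them, and in particular on $\alpha$,
$\alpha_1$, $\beta$, $\psi_1$ and $G:=D_y\psi_1$. From $D_y\alpha=0$ we obtain
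$D_y\alpha_1=D_y\alpha_2=0$. The last equation in (\ref{rows}) reads
\[
\nu=2D_y\psi_2=-\alpha_1-4\ve y\alpha .
\]
It gives $D_y\beta=0$, and hence $D_y\beta_1=0$. We also have
\begin{gather*}
\psi_3=\alpha,\qquad \psi_2=\beta-\tfrac12y\alpha_1-\ve y^2\alpha,\\
\mu=2D_x\psi_2=2\beta_1-y\alpha_2-2\ve y^2\alpha_1,\qquad
\rho=D_x\nu=-\alpha_2-4\ve y\alpha_1 ,
\end{gather*}
so the six rows in the Lemma form a frame. As $L_1=-B$ and $L_2=0$, formula
(\ref{V}) becomes
\[
\V=2B_y\psi_2+(12\ve yB-2B_x)\psi_3+5B\nu ,
\]
which is (\ref{Vframe}). The third equation in (\ref{rows}) is (\ref{G}).

Next, $D_xG=D_yD_x\psi_1$, that is
\begin{equation}\label{mixed}
D_xG=2\ve\psi_1+2\ve yG-2D_y(A\psi_2),
\end{equation}
where, by (\ref{G}),
\begin{gather*}
D_xG=-2\beta_2+y\alpha_3-2\ve y\beta_1+3\ve y^2\alpha_2
+(2\ve y^3-2A)\alpha_1-2A_x\alpha,\\
D_y(A\psi_2)=A_y\beta-\tfrac12(A+yA_y)\alpha_1-\ve(2yA+y^2A_y)\alpha .
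\end{gather*}
Setting $\ve=0$ in (\ref{mixed}) gives (\ref{beta0}). Setting $\ve=1$ and reducing
modulo $\alpha,\dots,\alpha_3$ gives (\ref{beta1}).

Finally, apply $D_y$ to (\ref{mixed}) to get
\begin{equation}\label{mixed2}
D_xD_yG=4\ve G+2\ve yD_yG-2D_y^2(A\psi_2).
\end{equation}
The terms are
\begin{align*}
D_yG&=\alpha_2-2\ve\beta+6\ve y\alpha_1+(6\ve y^2-2A_y)\alpha,\\
D_xD_yG&=\alpha_3-2\ve\beta_1+6\ve y\alpha_2+(6\ve y^2-2A_y)\alpha_1-2A_{xy}\alpha,\\
D_y^2(A\psi_2)&=A_{yy}\beta-\tfrac12(2A_y+yA_{yy})\alpha_1
-\ve(2A+4yA_y+y^2A_{yy})\alpha .
\end{align*}
Substituting them into (\ref{mixed2}) and using $\ve^2=\ve$ yields
(\ref{alpha3}).\koniec

\end{document}
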